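\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Testing Small Set Expansion without Graph Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of testing whether a graph of unbounded degree is a $(k,\phi)$-expander, that is, whether all its sets of volume at most $k$ have conductance at least $\phi$. Li and Peng gave a two-sided error tester for this problem in the adjacency list model. Their analysis uses a graph product, explicit expanders, higher-order Cheeger inequalities and a graph repair theorem.

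We give a short proof of their theorem that uses none of these. The tester runs random walks on the input graph itself and gives a collision at a vertex $u$ the weight $1/\deg(u)$. The analysis is self-contained, and it also yields better parameters. With probability at least $2/3$, the tester accepts $(k,\phi)$-expanders and rejects graphs that are $\varepsilon$-far from $(\frac{k}{64},\frac{\phi^2}{170\ln k})$-expanders. On $n$-vertex graphs it runs in time $\widetilde O(\sqrt n\,\phi^{-2}\varepsilon^{-2})$. This answers the two questions on two-sided error testers that Li and Peng left open.
\end{abstract}

\section{Introduction}
A property tester inspects a small part of a graph and decides whether the graph has a given property or needs many edge changes to acquire it. We work in the \textit{adjacency list} model for general graphs. The tester knows the vertex set $\{1,\dots,n\}$, but not the number $m$ of edges. It may ask for the degree of a vertex, or for the $i$th neighbor of a vertex.

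The property we study is \textit{small set expansion}. The \textit{volume} of a vertex set is the sum of its degrees, and its \textit{conductance} is the number of edges leaving it divided by its volume. In a \textit{$(k,\phi)$-expander}, no set of volume at most $k$ has conductance below $\phi$. A graph is \textit{$\varepsilon$-far} from a class of graphs if it takes at least $\varepsilon m$ edge insertions and deletions to reach the class.

The main theorem of Li and Peng~\cite[Theorem 1]{LP} says that, when $m=\Omega(n)$, time $\widetilde O(\sqrt m\,\phi^{-4}\varepsilon^{-2})$ suffices to tell $(k,\phi)$-expanders from graphs that are $\varepsilon$-far from $(k^*,\phi^*)$-expanders, where
\begin{equation}\label{eq:LP}
k^*=\Theta(k\varepsilon),\qquad
\phi^*=\Theta\Big(\frac{\phi^4}{\min\{\log(4m/k),\log n\}\cdot\ln k}\Big).
\end{equation}
Their Theorem 3 replaces $\phi^4$ by $\phi^2$ in both places, but needs the stronger \textit{rotation map} model. They ask whether this stronger model can be avoided, and whether $\sqrt m$ can be replaced by $\sqrt n$.

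\subsection{Our results}
\subsubsection{A tester in the adjacency list model}

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $0<\phi,\varepsilon\le1$, and put $k^*=k/64$ and $\phi^*=\phi^2/(170\ln k)$. There is an algorithm with degree and neighbor query access to an $n$-vertex graph $G$ that
\begin{enumerate}
\item accepts with probability at least $2/3$ if $G$ is a $(k,\phi)$-expander;
\item rejects with probability at least $2/3$ if $G$ is $\varepsilon$-far from $(k^*,\phi^*)$-expanders.
\end{enumerate}
It makes $O(\sqrt n\,\phi^{-2}\varepsilon^{-2}\log k)$ queries and runs in time $\widetilde O(\sqrt n\,\phi^{-2}\varepsilon^{-2})$.
\end{theorem}

This implies Theorems 1 and 3 of~\cite{LP} in full. Indeed, decreasing $k^*$ or $\phi^*$ enlarges the class of $(k^*,\phi^*)$-expanders, so fewer graphs are far from it. In the meaningful range $k\le 2m$, the minimum in~\eqref{eq:LP} is $\Omega(1)$. Hence, with suitable absolute constants, the values of $k^*$ and $\phi^*$ in those two theorems are at most ours. Finally, $\sqrt n=O(\sqrt m)$ under their assumption $m=\Omega(n)$. Theorem~\ref{thm:main} also answers both questions above.

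\subsubsection{Where the proof becomes simpler}
The proof in~\cite{LP} first makes the graph regular, by substituting an explicit expander for each vertex. It then has to show that this product preserves expansion, to emulate walks on the product, and to estimate $m$. Completeness comes from higher-order Cheeger inequalities and a trace bound. Soundness relies on the repair theorem of~\cite{LPP} and on a walk estimate from local graph partitioning. Three observations let us drop all of this.

\begin{enumerate}
\item \textit{The graph need not be regular.} In a $(k,\phi)$-expander, a short walk from any vertex ends at $u$ with probability at most $2\deg(u)/k$ (Lemma~\ref{lem:spread}). Collisions weighted by $1/\deg(u)$ distinguish such a walk from one that stays in a set of small volume (Lemma~\ref{lem:collision}).
\item \textit{The repair needs no expander.} After peeling off small sparse sets, we delete the edges among the peeled vertices and reattach each vertex that becomes isolated by a single edge. One chain of inequalities shows that the result expands (Lemma~\ref{lem:far}).
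\item \textit{The starting vertices need not be uniform.} Completeness holds for every starting vertex, so the sampler only has to hit large sets of edges. A two-step sampler does this without knowing $m$ (Lemma~\ref{lem:sample}).
\end{enumerate}

We quote no result from the literature beyond the inequalities of Cauchy--Schwarz, Jensen and Chebyshev and the spectral theorem. The other results of~\cite{LP} (the one-sided error tester, the tester for degree-bounded repairs, and the properties of the graph product) are not treated here.

\subsection{Other related work}
Testing expansion by counting collisions of random walks was proposed by Goldreich and Ron~\cite{GR}, and our variance calculation follows theirs. For bounded degree graphs their tester was analyzed by Czumaj and Sohler~\cite{CS}, Nachmias and Shapira~\cite{NS}, and Kale and Seshadhri~\cite{KS}. The plan of peeling off sparse cuts and repairing what remains comes from this line of work. Li, Pan and Peng~\cite{LPP} carried it over to general graphs, and their repair theorem is used as a black box in~\cite{LP} and in the distributed tester of Fichtenberger and Vasudev~\cite{FV}. That repair never increases a degree. Ours may, which the general graph model allows. Recent work of Melissaris~\cite{Mel} and of Peng and Shen~\cite{PS} tests other variants of expansion, in bounded degree graphs.

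The closest algorithm to ours is the cluster structure tester of Chiplunkar, Kapralov, Khanna, Mousavifar and Peres~\cite{CKKMP}. It already walks on the input graph and weights collisions by inverse degrees. Its query complexity is at least $\sqrt m$, and the authors remark that $m$ can probably be replaced by $n$. Weighted intersections of walks are also used by Ben-Hamou, Oliveira and Peres~\cite{BOP} to estimate graph parameters.

Lemmas~\ref{lem:escape}--\ref{lem:spread} are known in substance, and we prove them to keep the paper self-contained. Lemma~\ref{lem:escape} is the escape bound of Spielman and Teng~\cite{ST}. Lemma~\ref{lem:sample} combines the split into light and heavy vertices used for edge sampling in~\cite{KKR,ER} with the idea of drawing edges from a uniform vertex sample~\cite{ELRS}. Lemma~\ref{lem:spread} also follows from a bound of Kwok and Lau~\cite{KL}, obtained by the method of Lov\'asz and Simonovits. Our proof of it uses the usual argument for Cheeger's inequality, with a truncation of the kind found in spectral profile bounds~\cite{GMT}. What we add is the short repair in Lemma~\ref{lem:far}, the capped statistic in Lemma~\ref{lem:collision}, and the observation that these pieces suffice.

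\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and proves two basic facts. Section~\ref{sec:spread} bounds walk probabilities in small set expanders. Section~\ref{sec:tester} presents the tester and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
All graphs are undirected and simple. The input is $G=(V,E)$, with $n$ vertices and $m$ edges. For disjoint $S,T\subseteq V$, let $e(S,T)$ be the number of edges between them. Put $\partial(S):=e(S,V\setminus S)$ and $\vol(S):=\sum_{v\in S}\deg(v)$. Quantities without a subscript always refer to $G$. Arithmetic operations and random choices have unit cost, and $\widetilde O$ hides factors logarithmic in $n$, $k$ and $1/\varepsilon$.

\begin{definition}
A graph is a \textit{$(k,\phi)$-expander} if it has no isolated vertex and $\partial(S)\ge\phi\vol(S)$ whenever $\vol(S)\le k$.
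\end{definition}

\begin{definition}
The graph $G$ is \textit{$\varepsilon$-far from $(k,\phi)$-expanders} if every $(k,\phi)$-expander on $V$ differs from $G$ in at least $\varepsilon m$ edges.
\end{definition}

Treating isolated vertices as violations of expansion follows~\cite[Section 2]{LP}. The remark at the end of Section~\ref{sec:tester} covers the other convention.

\subsection{Lazy random walks}
A step of the \textit{lazy random walk} stays put with probability $1/2$ and otherwise moves to a uniformly random neighbor. At an isolated vertex it always stays put. Let $W$ be the transition matrix, and let $\p_v^t$ be the distribution of the walk after $t$ steps from $v$. We write $\p(S):=\sum_{u\in S}\p(u)$.

\begin{lemma}\label{lem:escape}
For any $A\subseteq V$ and $\ell\ge1$, the vertices $v\in A$ with $\p_v^\ell(A)<1/2$ have total volume at most $\ell\cdot\partial(A)$.
\end{lemma}
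\begin{proof}
Place mass $\deg(v)$ on every $v\in V$ and let it move with the walk. This measure is stationary: in every step, mass $1/2$ crosses each edge in each direction. So at most $\ell\cdot\partial(A)/2$ of the mass that starts in $A$ is outside $A$ after $\ell$ steps. Each vertex $v$ in the statement contributes at least $\deg(v)/2$ to that amount.
\end{proof}

\subsection{Sampling edges}
\begin{lemma}\label{lem:sample}
Let $m\ge1$. Draw vertices $u_1,\dots,u_r$ uniformly and independently. Concatenate their adjacency lists and, unless the result is empty, output the edge at a uniformly random position. Then each edge of $G$, with at most $2n^2/r^2$ exceptions, is output with probability at least $1/(3m)$.
\end{lemma}
\begin{proof}
Call a vertex \textit{heavy} if its degree exceeds $mr/n$. There are at most $2n/r$ heavy vertices, so at most $2n^2/r^2$ edges have two heavy ends. Consider any other edge, and let $u$ be an end of it that is not heavy.

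Let $D_i:=\sum_{j\ne i}\deg(u_j)$, so that $\E[D_i]\le2mr/n$. Given the sample, if $u_i=u$ then the edge is picked from the $i$th list with probability $1/(\deg(u)+D_i)$. Since $D_i$ is independent of $u_i$, Jensen's inequality shows that the edge is output with probability at least
\[
\sum_{i=1}^r\frac1n\,\E\Big[\frac1{\deg(u)+D_i}\Big]\ge\frac rn\cdot\frac1{mr/n+2mr/n}=\frac1{3m}.\qedhere
\]
\end{proof}

\section{Random walks on small set expanders}\label{sec:spread}
The next lemma is the only place where we use the expansion of $G$. The idea is that the part of the walk's density lying above $1/k$ is always supported on a set of volume at most $k$, and therefore decays geometrically.

\begin{lemma}\label{lem:spread}
If $G$ is a $(k,\phi)$-expander and $\ell\ge8\phi^{-2}\ln k$, then $\p_v^\ell(u)\le2\deg(u)/k$ for all $u,v\in V$.
\end{lemma}
\begin{proof}
For functions on $V$, put $\langle f,g\rangle:=\sum_u\deg(u)f(u)g(u)$ and $\norm g^2:=\langle g,g\rangle$. Also put $Q(g):=\sum_{uw\in E}(g(u)-g(w))^2$. For this inner product, $W$ is self-adjoint and $\langle g,Wg\rangle=\norm g^2-Q(g)/2$. As $0\le Q(g)\le2\norm g^2$, the eigenvalues of $W$ lie in $[0,1]$, and so $\norm{Wg}^2\le\langle g,Wg\rangle$.

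Suppose that $g\ge0$ and that its support has volume at most $k$. Expansion of the sets $S_\tau:=\{u:g(u)^2>\tau\}$ and the Cauchy--Schwarz inequality give
\[
\phi\norm g^2=\phi\int_0^\infty\vol(S_\tau)\,d\tau\le\int_0^\infty\partial(S_\tau)\,d\tau=\sum_{uw\in E}|g(u)^2-g(w)^2|\le\sqrt{Q(g)\cdot2\norm g^2}.
\]
Thus $Q(g)\ge\phi^2\norm g^2/2$, and hence
\begin{equation}\label{eq:contract}
\norm{Wg}^2\le(1-\phi^2/4)\norm g^2.
\end{equation}

Now let $f_t(u):=\p_v^t(u)/\deg(u)$, so that $f_{t+1}=Wf_t$, and let $g_t:=\max\{f_t-1/k,\,0\}$. On the support of $g_t$ we have $\deg(u)<k\,\p_v^t(u)$, so this support has volume at most $k$ and~\eqref{eq:contract} applies to $g_t$. Since $W$ is nonnegative and fixes constant functions,
\[
f_{t+1}-1/k=W(f_t-1/k)\le Wg_t.
\]
The right side is nonnegative, so $0\le g_{t+1}\le Wg_t$ pointwise. Starting from $\norm{g_0}\le1$, we obtain $\norm{g_\ell}\le e^{-\ell\phi^2/8}\le1/k$. All degrees are at least $1$, so $f_\ell(u)\le1/k+g_\ell(u)\le1/k+\norm{g_\ell}\le2/k$.
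\end{proof}

\section{A tester for small set expansion}\label{sec:tester}
Throughout this section, $k^*=k/64$ and $\ell=\lceil8\phi^{-2}\ln k\rceil$. Call a vertex $v$ \textit{trapped} if $\p_v^\ell(A)\ge1/2$ for some set $A$ with $\vol(A)\le k^*$. We show that graphs far from expanding have many trapped vertices, then that collisions reveal a trapped vertex, and finally we assemble the tester.

\subsection{A property of graphs that are far from expanding}
\begin{lemma}\label{lem:far}
Suppose that $G$ has fewer than $\varepsilon m/2$ isolated vertices and is $\varepsilon$-far from $(k^*,\frac1{17\ell})$-expanders. Then its trapped vertices have total volume at least $\varepsilon m/8$.
\end{lemma}
\begin{proof}
Start with $R:=V$. As long as some nonempty $A\subseteq R$ has $\vol(A)\le k^*$ and $e(A,R\setminus A)\le\vol(A)/(4\ell)$, remove $A$ from $R$. Volumes are always measured in $G$. Let $A_1,\dots,A_q$ be the removed sets, and let $B$ be their union. At the end, $R=V\setminus B$ contains no isolated vertex of $G$, and
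\begin{equation}\label{eq:rest}
\vol(T)\le4\ell\cdot e(T,R\setminus T)\qquad\text{for all }T\subseteq R\text{ with }\vol(T)\le k^*.
\end{equation}

An edge that leaves some $A_i$ is counted in a term $e(A,R\setminus A)$ when the first of its ends is removed, and it leaves at most two of the sets. Hence $\sum_i\partial(A_i)\le\vol(B)/(2\ell)$. By Lemma~\ref{lem:escape} applied to each $A_i$, the vertices of $B$ that are not trapped have volume at most $\vol(B)/2$. So it suffices to prove $\vol(B)\ge\varepsilon m/4$.

Suppose not. Counting the isolated vertices separately, we get $|B|<3\varepsilon m/4<\vol(R)$. Form $G'$ by deleting all edges inside $B$ and then joining each isolated vertex of $B$ to one vertex of $R$. As $|B|<\vol(R)$, we can do this so that each $u\in R$ receives at most $\deg(u)$ new edges. We have changed at most $\vol(B)/2+|B|<\varepsilon m$ edges. The graph $G'$ is simple and has no isolated vertex, and $\deg(u)\le\deg_{G'}(u)\le2\deg(u)$ for all $u\in R$.

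Take any $S$ with $\vol_{G'}(S)\le k^*$, and let $T:=S\cap R$. Then $\vol(T)\le k^*$, so~\eqref{eq:rest} applies. Every edge of $G'$ inside $S$ has an end in $T$, and every edge of $G$ between $T$ and $R\setminus T$ leaves $S$ in $G'$. Therefore
\[
\vol_{G'}(S)\le\partial_{G'}(S)+2\vol_{G'}(T)\le\partial_{G'}(S)+4\vol(T)\le(1+16\ell)\,\partial_{G'}(S).
\]
So $G'$ is a $(k^*,\frac1{17\ell})$-expander, a contradiction.
\end{proof}

\subsection{Weighted collisions}
Given non-isolated vertices $x_1,\dots,x_r,y_1,\dots,y_r$, define
\begin{equation}\label{eq:Z}
Z:=\frac1{r^2}\sum_{i,j=1}^r\frac{\1[x_i=y_j]}{\deg(x_i)}.
\end{equation}

\begin{lemma}\label{lem:collision}
Let $r\ge\sqrt n$, and let the $x_i$ and $y_j$ be independent samples from a distribution $\p$ on the non-isolated vertices. With probability at least $1-768\sqrt n/r$, the following hold.
\begin{enumerate}
\item If $\p(u)\le2\deg(u)/k$ for all $u$, then $Z\le3/k$.
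\item If $\p(A)\ge1/2$ for some $A$ with $\vol(A)\le k/64$, then $Z>3/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We analyze a capped version of $Z$. For $u$ in the support of $\p$, let $h(u):=\min\{\p(u)/\deg(u),\,16/k\}$, and put
\[
Y_{ij}:=\1[x_i=y_j]\,\frac{h(x_i)}{\p(x_i)},\qquad Y:=\frac1{r^2}\sum_{i,j}Y_{ij}.
\]
Then $Y\le Z$ and $\E[Y]=\sum_u\p(u)h(u)$. We have $\E[Y_{ij}^2]=\sum_uh(u)^2\le n(16/k)^2$. If two terms $Y_{ij}$ share exactly one sample, their product has mean $\sum_u\p(u)h(u)^2\le(16/k)^2$, and there are at most $2r^3$ ordered pairs of this kind. Terms that share no sample are independent. Hence
\[
\Var[Y]\le\Big(\frac{16}k\Big)^2\Big(\frac n{r^2}+\frac2r\Big)\le\frac{768\sqrt n}{k^2r}.
\]
By Chebyshev's inequality, $|Y-\E[Y]|<1/k$ with the stated probability.

In the first case the cap has no effect, so $Z=Y$ and $\E[Y]\le2/k$. In the second case, the vertices of $A$ with $\p(u)<16\deg(u)/k$ have total probability at most $16\vol(A)/k\le1/4$. So $h=16/k$ on a set of probability at least $1/4$, and $\E[Y]\ge4/k$. Both claims follow.
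\end{proof}

\subsection{The tester in the adjacency list model}
\begin{center}
\begin{tabular}{|p{0.85\textwidth}|}
\hline
\texttt{WeightedCollisionTester}$(G,k,s,r,\ell)$
\begin{enumerate}
\item Perform $s$ independent rounds of the following.
\begin{enumerate}
\item Draw $r$ uniform vertices. If one of them is isolated, \textbf{reject}.
\item Pick a uniform position in their concatenated adjacency lists, and let $v$ be a uniformly random end of the edge found there.
\item Run $2r$ independent lazy walks of length $\ell$ from $v$, and call their endpoints $x_1,\dots,x_r,y_1,\dots,y_r$.
\item Compute $Z$ as in~\eqref{eq:Z}. If $Z>3/k$, \textbf{reject}.
\end{enumerate}
\item If no round has rejected, \textbf{accept}.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s=\lceil400/\varepsilon\rceil$ and $r=\lceil3000s\sqrt n\rceil$. The error probability in Lemma~\ref{lem:collision} is then below $1/(3s)$.

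\medskip\noindent\textit{Completeness.} Let $G$ be a $(k,\phi)$-expander. Step (a) never rejects. Whichever vertex $v$ is chosen, Lemma~\ref{lem:spread} puts $\p_v^\ell$ in the first case of Lemma~\ref{lem:collision}. So each round rejects with probability below $1/(3s)$, and the tester accepts with probability at least $2/3$.

\medskip\noindent\textit{Soundness.} Let $G$ be $\varepsilon$-far from $(k^*,\phi^*)$-expanders. Since $k\ge2$, we have $\ell\le10\phi^{-2}\ln k$ and so $\frac1{17\ell}\ge\phi^*$. Thus $G$ is also $\varepsilon$-far from $(k^*,\frac1{17\ell})$-expanders. We show that each round rejects with probability at least $\varepsilon/200$. The tester then accepts with probability at most $(1-\varepsilon/200)^s\le e^{-2}<1/3$.

If at least $\varepsilon n/10$ vertices are isolated, Step (a) alone gives this bound. Otherwise $2m\ge9n/10$, so $n\le3m$ and fewer than $\varepsilon m/2$ vertices are isolated. We may now ignore the rejection in Step (a), as it only helps.

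By Lemma~\ref{lem:far}, at least $\varepsilon m/16$ edges have a trapped end. At most $2n^2/r^2\le\varepsilon m/32$ of them are exceptions in Lemma~\ref{lem:sample}. So Step (b) yields a trapped vertex $v$ with probability at least
\[
\frac{\varepsilon m}{32}\cdot\frac1{3m}\cdot\frac12=\frac\varepsilon{192}.
\]
For such a $v$, the second case of Lemma~\ref{lem:collision} applies. The round therefore rejects with probability at least $\frac\varepsilon{192}(1-\frac1{3s})\ge\frac\varepsilon{200}$.

\medskip\noindent\textit{Complexity.} Steps (a) and (b) need $r$ degree queries and one neighbor query, and the rest of a round needs $O(r\ell)$ queries. Sorting the endpoints gives $Z$ in time $O(r\log r)$. In total the tester makes $O(sr\ell)=O(\sqrt n\,\phi^{-2}\varepsilon^{-2}\log k)$ queries, and its running time is $\widetilde O(\sqrt n\,\phi^{-2}\varepsilon^{-2})$.
\end{proof}

\noindent\textbf{Remark.} One may prefer to allow isolated vertices in expanders, and to assume $m=\Omega(n)$ as in~\cite{LP}. In that case omit the rejection in Step (a), skip a round if all its lists are empty, and apply Lemmas~\ref{lem:spread} and~\ref{lem:far} to $G$ with its isolated vertices removed. The bound $2n^2/r^2\le\varepsilon m/32$ holds once the constant in $r$ is large enough, and the rest of the proof is unchanged.

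\section{Conclusions}\label{sec:conclusion}
Small set expansion of general graphs can be tested with $\widetilde O(\sqrt n\,\phi^{-2}\varepsilon^{-2})$ degree and neighbor queries, by walks on the input graph and with an elementary analysis. In particular, the rotation map model is not needed for a nearly quadratic conductance gap.

We have not tried to optimize the constants or the dependence on $\varepsilon$. The factor $\ln k$ in $\phi^*$ arises because we require walks of length $\ell$ to stay in a sparse set with constant probability. It would be interesting to find the best trade-off between this factor and the query complexity when $k^*=\Omega(k)$.

\end{document}
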